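# Scaling of the Coulomb Energy as a Lower Bound at All Contact Transparencies

Claude

*Autonomous unpublished manuscript*

The scaling law $U^*=U(1-T)^{N_c}$ for the charging energy of a quantum dot was derived for almost open point contacts. We prove that, up to a factor 7, it is a lower bound at every transmission and for every number of contacts. Similar bounds hold for unequal transmissions and for the amplitude of the Coulomb oscillations. For one or two channels the factor is absent, and at any temperature the oscillations are at least as deep as those of a noninteracting dot with level spacing $U$.

---

Opening the contacts to a quantum dot lets its charge fluctuate, which weakens the Coulomb blockade. For $N_c$ spin-degenerate point contacts of transmission $T$, Flensberg [1] predicted that the charging energy $U=e^2/C$ is reduced to

$$U^*=U(1-T)^{N_c}. \tag{1}$$

Molenkamp, Flensberg, and Kemerink [2] found that this law describes their electrometer data from the tunneling regime up to $T\approx0.65$.

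Equation (1) was derived for $1-T\ll1$. In that limit Matveev [3] solved the problem for one and two channels, and the double dot has been treated for both weak and strong coupling [4]. For $N$ channels with transmissions $T_a=1-R_a$, counting spins separately, define

$$\rho=\prod_{a=1}^N\sqrt{R_a},\qquad g=\sum_{a=1}^N T_a .$$

Equation (1) then reads $U^*=U\rho$. Nazarov [5] obtained this form with exponential accuracy for $g\gg1$, from the action of an instanton. Prefactors are known in several limits [6], and an exact solution has been proposed for a related scaling model [7]. Intermediate couplings have been studied numerically [8] and experimentally [9].

The data of Ref. [2] lie mostly outside the limits in which Eq. (1) has been derived. To our knowledge, no form of the law has been established for arbitrary $T_a$. In this Letter we prove three inequalities that need no small parameter. The main observation is that adding an instanton to *any* fluctuating phase history reduces the electronic weight by at most a factor $\rho$.

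We use the standard model [3,5], with interaction $\frac12U(\hat n-n_g)^2$, energy-independent transmissions, and a dot that acts as an electron reservoir. Let $F(n_g)$ be the free energy at inverse temperature $\beta$, with its minimum at $n_g=0$. The effective charging energy is $U^*=F''(0)$, which equals $U$ for a closed dot at zero temperature.

The first bound holds for every $N$, provided $\beta U>4\pi^2$:

$$U^*\ge \frac{U\rho}{7}\qquad\text{if all }T_a\text{ are equal}, \tag{2a}$$

$$U^*\ge \frac{U\rho}{3(1+2g)}\qquad\text{for arbitrary }T_a. \tag{2b}$$

The second controls the whole Coulomb oscillation, for arbitrary $T_a$ and $\beta$:

$$F(n_g)-F(0)\ge\frac{L}{8\beta}\,\rho\,\sin^2\pi n_g,\qquad L=\left\lfloor\frac{\beta U}{130N}\right\rfloor. \tag{3}$$

The right-hand side stays finite at zero temperature. The oscillations therefore survive unless a channel is perfectly open.

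The third bound is for $N\le2$, again for arbitrary $T_a$ and $\beta$. With $\epsilon=2\pi^2/\beta U$ and $\xi_k=\rho\,\mathrm e^{-(2k-1)\epsilon}$,

$$F(n_g)-F(0)\ge-\frac1\beta\sum_{k=1}^\infty\ln\left[1-\frac{4\xi_k\sin^2\pi n_g}{(1+\xi_k)^2}\right]. \tag{4a}$$

This is an equality for a closed dot. The right-hand side is the Fabry-Pérot oscillation of a noninteracting dot with level spacing $U$ and round-trip amplitude $\rho$. (That a level spacing can mimic a charging energy is familiar from the mesoscopic capacitor [10].) At zero temperature the sum becomes $(2\epsilon)^{-1}\int_0^\rho d\xi/\xi$, and

$$U^*\ge\frac{2\rho}{1+\rho}\,U\ge U\rho,\qquad F(\tfrac12)-F(0)\ge\frac U{\pi^2}\sum_{k\ \mathrm{odd}}\frac{\rho^k}{k^2}. \tag{4b}$$

The electrometer experiment of Ref. [2] has four equal channels and falls under Eq. (2a). In the second experiment there, one spin-degenerate contact joins two otherwise closed dots. For their charge difference, Eq. (4b) gives $U^*/U\ge(1-T)/(1-T/2)$, which exceeds the linear law for all $0<T<1$.

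The power of $\rho$ cannot be lowered. As $\rho\to0$, Ref. [3] gives $U^*\simeq3.56\,U\rho$ for one channel and $U^*\simeq2.27\,U\rho\ln(1/\rho)$ for two equal channels, where our bound is $2U\rho$. For a tunnel junction with $g\gg1$, one has $\rho=\mathrm e^{-g/2}$ and $U^*\sim Ug^3\rho$ [6].

We now turn to the proofs, setting $\hbar=1$ and assuming $\rho>0$. Integrating out the electrons gives [5]

$$Z(n_g)=\int d\mu_0(\phi)\,\mathrm e^{i\theta W}\,\mathcal D[u],\qquad \mathcal D=\prod_aD_a. \tag{5}$$

Here $\theta=2\pi n_g$, $u=\mathrm e^{i\phi(\tau)}$, and $\phi(\beta)-\phi(0)=2\pi W$. The measure $\mu_0$ includes the sum over the winding number $W$. Its weight is $\mathrm e^{-(\phi,\phi)/2}$, with $(\phi,\psi)=U^{-1}\int_0^\beta\dot\phi\dot\psi\,d\tau$.

Put $\zeta=\mathrm e^{2\pi i\tau/\beta}$. Let $P$ project on the space $\mathcal H$ spanned by the $\zeta^m$ with $m\ge0$, and let $P_u=uPu^{-1}$. Then

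$$D_a[u]=\det[1-T_a(P_u-P)^2]^{1/2}=R_a^{W/2}\det(1-T_aA), \tag{6}$$

where $A=Pu^{-1}(1-P)uP$ acts on $\mathcal H$ and obeys $0\le A\le1$. The first form is Eq. (9) of Ref. [5], evaluated in the invariant blocks of the two projectors, with reflection phases absorbed in $n_g$. For the second, note that $(P_u-P)^2$ is unitarily equivalent to $A$ on the range of $P_u$. On the complement it has the same nonzero eigenvalues, except that the eigenvalue 1 occurs $W$ more times, by the index theorem for Toeplitz operators.

To make the paths smooth, we multiply the variance of each mode of frequency $\omega\ne0$ by $\mathrm e^{-|\omega|/\Omega}$, and let $\Omega\to\infty$ at fixed $\beta$. In the first two proofs $\Omega$ enters the estimates only through the scalar products in Eq. (11). These converge uniformly, so we omit $\Omega$ there.

Let $\langle\cdots\rangle$ denote the average with the positive weight $d\mu_0\,\mathcal D$. The symmetry $\phi\to-\phi$ gives $\langle W\rangle=0$, so $U^*=4\pi^2\langle W^2\rangle/\beta$. We need two properties of this average.

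The first concerns the instantons [11]

$$\mathrm e^{i\chi_z}=\frac{\zeta-z}{1-z^*\zeta},\qquad |z|<1 .$$

Let $\chi$ be a sum of $n$ of them at distinct points $z_j$, and let $B=\mathrm e^{i\chi}$. Replacing $u$ by $Bu$ raises $W$ by $n$ and compresses $A$ to the subspace $B\mathcal H$. The complement of this subspace in $\mathcal H$ is spanned by the unit vectors $k_j=(1-|z_j|^2)^{1/2}/(1-z_j^*\zeta)$. Jacobi's identity for complementary minors therefore gives

$$\frac{\mathcal D[Bu]}{\mathcal D[u]}=\frac{p}{\rho^{\,n}},\qquad p=\prod_a\frac{\det\langle k_i|Q_a|k_j\rangle}{\det\langle k_i|k_j\rangle}, \tag{7}$$

with $Q_a=R_a(1-T_aA)^{-1}$. Since $R_a\le Q_a\le1$, we have $\rho^{2n}\le p\le1$ for every history $u$. Shifting the integration variable now yields, for any functional $f$,

$$\left\langle p\;\mathrm e^{-(\phi,\chi)-(\chi,\chi)/2}f[\phi+\chi]\right\rangle=\rho^{\,n}\langle f[\phi]\rangle. \tag{8}$$

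The second property is a form of Gaussian domination [12]:

$$\langle \mathrm e^{-(\phi,\chi)}\rangle\le \mathrm e^{(\chi,\chi)/2}. \tag{9}$$

After a shift, this says that $\int d\mu_0\,\mathcal D[u/B]\le\int d\mu_0\,\mathcal D[u]$.

To prove it, we first show that $\mathcal D[u/v]$ is a scalar product $\Psi(u)\cdot\Psi(v)$. By continuity it suffices to consider finitely many rational loops. Their projectors differ only on a common invariant subspace of finite dimension $d$. On this subspace, let $\hat\sigma_u$ be the fermionic second quantization of $\mathrm e^{\alpha(2P_u-1)}$, where $\tanh\alpha=\sqrt{T_a}$. Then

$$\mathrm{Tr}\,\hat\sigma_u\hat\sigma_v=(2\cosh\alpha)^d\,\mathrm e^{\alpha\,\mathrm{tr}(2P_u-1)}\det[1+\sqrt{T_a}(P_v-P_u)]. \tag{10}$$

Take the geometric mean with the same formula for $u\leftrightarrow v$. This shows that $D_a[u/v]$ is the normalized Hilbert-Schmidt product of $\hat\sigma_u$ and $\hat\sigma_v$. The tensor product over channels gives $\Psi$.

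Next, $\mu_0$ is the convolution square of a real even measure $\nu$. To construct $\nu$, halve the variances of the nonzero modes and take the square root of the positive function $\sum_W\mathrm e^{-\epsilon W^2+i\theta W}$. The vector $\Phi(v)=\int d\nu(u)\,\Psi(uv)$ has a length independent of $v$. The two integrals to be compared are $\Phi(1)\cdot\Phi(B)$ and $|\Phi(1)|^2$, so Eq. (9) follows from Schwarz's inequality.

*First bound.* — We bound the variance of $W$ by inserting one instanton, in the spirit of Ref. [13]. Take $z$ and $z'$ on the circle $|z|^2=t$, and let an overbar denote the average over their arguments. Since $\dot\chi_z$ is $2\pi/\beta$ times the Poisson kernel,

$$(\chi_z,\chi_{z'})=\frac{4\pi^2}{\beta U}\,\frac{1-t^2}{|1-z^*z'|^2}=J\gamma. \tag{11}$$

Here $\gamma=|\langle k_z|k_{z'}\rangle|^2$, $\bar\gamma=(1-t)/(1+t)$, and $J=4\pi^2/\beta U\bar\gamma$. Because $\beta U>4\pi^2$, we can choose $t$ so that $J=1$. The average of $|k_{z'}\rangle\langle k_{z'}|$ is diagonal, with entries $(1-t)t^m\le2\bar\gamma$. Hence, for any operator $0\le Q\le1$ and fixed $z$,

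$$\overline{|Q_{zz'}|^2}\le2\bar\gamma\,Q_{zz},\qquad Q_{zz'}\equiv\langle k_z|Q|k_{z'}\rangle. \tag{12}$$

Write $p$, $p'$, and $p_2$ for the quantity in Eq. (7) with instantons at $z$, at $z'$, and at both. Put $w=\mathrm e^{-(\phi,\chi_z)-J/2}$, and similarly $w'$. Equation (8) gives

$$\langle pw\rangle=\rho,\quad\langle pwW\rangle=-\rho,\quad\langle p_2ww'\rangle=\rho^2\mathrm e^{\gamma},\quad\langle pw^2\rangle=\mathrm e\rho\langle w\rangle\le\mathrm e\rho, \tag{13}$$

where the last step uses Eq. (9). Let $V$ be the variance of $\overline{pw}$. Schwarz's inequality and $(1-\gamma)\mathrm e^\gamma\le1$ imply

$$U^*=U\bar\gamma\langle W^2\rangle\ge\frac{U\bar\gamma\rho^2}{V},\qquad V\le\left\langle\overline{ww'\Delta}\right\rangle, \tag{14}$$

with $\Delta=pp'-(1-\gamma)p_2$. It remains to bound $\Delta$ for a fixed history.

For equal channels, write $q=Q_{zz}$, $q'=Q_{z'z'}$, and $x=qq'$. Then $p=q^N$ and $p_2=x^N\kappa^N$, where $\kappa=(1-|Q_{zz'}|^2/x)/(1-\gamma)\ge0$. Bernoulli's inequality $\kappa^N\ge1-N(1-\kappa)$ gives

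$$\Delta\le Nx^{N-1}|Q_{zz'}|^2-(N-1)x^N\gamma .$$

The kernel $\gamma-|Q_{zz'}|^2$ is positive semidefinite, because $Q\otimes Q^*\le1$. The weight $ww'x^N$ is a product of the same function at $z$ and at $z'$. Under the double average we may therefore replace $\gamma$ by $|Q_{zz'}|^2$, which gives

$$\overline{ww'\Delta}\le\overline{ww'\,|Q_{zz'}|^2\,x^{N-1}(1+y)},\qquad y=(N-1)(1-x).$$

Now $x^{(N-1)/2}(1+y)\le\mathrm e^{-y/2}(1+y)\le2/\sqrt{\mathrm e}$. Also $ww'x^{(N-1)/2}\le\frac12(w^2q^{N-1}+w'^2q'^{N-1})$. Equations (12) and (13) then yield

$$V\le\frac{4\bar\gamma}{\sqrt{\mathrm e}}\langle pw^2\rangle\le4\sqrt{\mathrm e}\,\bar\gamma\rho .$$

Since $4\sqrt{\mathrm e}<7$, this proves Eq. (2a).

For unequal channels, write $Q_a=R_a+T_a\tilde Q_a$ with $0\le\tilde Q_a\le1$. Put $y_a=|\tilde Q_{a,zz'}|^2/\tilde Q_{a,zz}$, taken as zero if the denominator vanishes. Schwarz's inequality gives $|Q_{a,zz'}|^2\le q_a(R_a\gamma+T_ay_a)$. Since $R_a\le q_a'$,

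$$\frac{q_aq_a'-|Q_{a,zz'}|^2}{1-\gamma}\ge q_aq_a'\left[1-\frac{T_ay_a}{q_a'(1-\gamma)}\right].$$

The left-hand sides are nonnegative, and their product is $p_2$. Hence $p_2/pp'$ is at least one minus the sum of the subtracted terms. Using $p'\le q_a'\le1$, we obtain

$$\Delta\le p\Big(\gamma+\sum_aT_ay_a\Big).$$

By symmetry, the same holds with $z\leftrightarrow z'$. Use $ww'\le\frac12(w^2+w'^2)$, and $\bar y_a\le2\bar\gamma$ from Eq. (12). The result is $V\le\mathrm e(1+2g)\bar\gamma\rho$, which proves Eq. (2b).

*Second bound.* — The case $L=0$ is immediate from Eq. (5). Otherwise we insert many instantons at once, on the sites $z_j=\sqrt t\,\mathrm e^{2\pi ij/L}$ with $t^L=\mathrm e^{-1/N}$. By Eq. (11), their scalar products are positive and

$$\sum_k(\chi_j,\chi_k)=\frac{4\pi^2L}{\beta U}\coth\frac1{2N}<\frac23. \tag{15}$$

The matrix $G_{jk}=\langle k_j|k_k\rangle$ is circulant. Its eigenvalues are $\lambda t^m$ for $m=0,\dots,L-1$, where $\lambda=L(1-t)/(1-t^L)$.

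For a set $S$ of sites, let $p_S$ be given by Eq. (7), and define

$$w_S=\prod_{j\in S}\mathrm e^{-(\phi,\chi_j)-(\chi_j,\chi_j)/2},\quad I_S=\sum_{j<k\in S}(\chi_j,\chi_k),\quad h_S=\left(\frac{\det G_S}{\lambda^{|S|}}\right)^N .$$

For each history, the matrix $\langle k_j|Q_a|k_k\rangle/\lambda$ lies between 0 and 1. Its principal minors are therefore the probabilities that given sites belong to a random set $X_a$, namely the occupied sites of a free-fermion state [14]. Take these sets to be independent, and let $X=\bigcap_aX_a$. Then

$$\mathrm{Prob}(S\subset X)=h_Sp_S .$$

Introduce the polynomial $C(x)=\sum_S(x\rho)^{|S|}h_S\,\mathrm e^{I_S}$. Apply Eq. (8) with $f=\mathrm e^{i\theta W}$ and sum over $S$. This gives the identity

$$C(x)\,\frac{Z(n_g)}{Z(0)}=\Big\langle \mathrm e^{i\theta W}\,\mathbb E_X\prod_{j\in X}\big(1+x\,\mathrm e^{i\theta}w_j\big)\Big\rangle. \tag{16}$$

With $s=\sin^2\pi n_g$ and $v\ge0$,

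$$|1+v\,\mathrm e^{i\theta}|\le1+v-\frac{2sv}{1+v}\le1+v\Big(1-s+\frac{sv}{5}\Big).$$

Insert this in Eq. (16) and expand the product again. For $S'\subset S$, Eqs. (8), (9), and (15) give

$$\langle p_Sw_Sw_{S'}\rangle\le\rho^{|S|}\,\mathrm e^{I_S+I_{S'}+(\chi_S,\chi_{S'})}\le\rho^{|S|}\,\mathrm e^{I_S+|S'|},$$

where $\chi_S=\sum_{j\in S}\chi_j$. Choose $x=5/(2\mathrm e)$. The sum over $S'$ then produces at most a factor $(1-s/2)^{|S|}$, so that

$$\frac{|Z(n_g)|}{Z(0)}\le\frac{C\big((1-s/2)x\big)}{C(x)}. \tag{17}$$

Adding a site to $S$ multiplies $\det G_S$ by a Schur complement, which is at least $\lambda t^{L-1}$. It thus multiplies $h_S$ by at least $1/\mathrm e$, and it does not decrease $I_S$. Consequently, for all $x>0$,

$$\frac{d\ln C}{d\ln x}\ge\frac{L\tilde x}{1+\tilde x},\qquad\tilde x=\frac{x\rho}{\mathrm e}.$$

Integrating, we find that the logarithm of the ratio in Eq. (17) is at most $-Ls\tilde x/[2(1+\tilde x)]$, with $\tilde x=5\rho/(2\mathrm e^2)$. This is at most $-Ls\rho/8$, which proves Eq. (3).

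*Third bound.* — One channel is the special case $T_2=0$, so we take $N=2$. We show that the dot is a positive mixture of noninteracting interferometers.

Consider auxiliary fermions with modes $\zeta^m$, labeled by $j=-m-\frac12$, and a vacuum that fills $\mathcal H$. Let $\hat n_p$ and $\hat n_h$ count particles and holes, and put $\hat W=\hat n_h-\hat n_p$. Let $L_0$ be the sum of $|j|$ over all particles and holes, and let $|u\rangle$ be the state that fills $u\mathcal H$. In this state the particles have a one-body density matrix with the same nonzero spectrum as $A$. Equation (6) therefore reads

$$D_a[u]=\langle u|\hat X_a|u\rangle,\qquad\hat X_a=R_a^{(\hat n_p+\hat n_h)/2}.$$

In bosonic language [15], $L_0=\hat W^2/2+\sum_{m>0}m\,b_m^\dagger b_m$, and $|u\rangle$ is a coherent state with amplitudes $\sqrt m\,\phi_m$, up to a fixed phase. We claim that

$$Z(n_g)=\text{const}\times\mathbb E_{v_1,v_2}\mathrm{Tr}\left[\mathrm e^{i\theta\hat W}\mathrm e^{-\epsilon L_0}\hat X_1^{v_1}\,\mathrm e^{-\epsilon L_0}\hat X_2^{v_2}\right]. \tag{18}$$

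Here $\hat X^v$ is $\hat X$ conjugated by the gauge transformation $v$. The $v_a$ are smooth random loops of zero winding, whose distribution does not depend on $\theta$.

Both sides give the sector $W$ the weight $\mathrm e^{-\epsilon W^2+i\theta W}$. Within a sector, both are bilinear in $\hat X_1,\hat X_2$ and weakly continuous in each on bounded sets. It is thus enough to check boson displacement operators, for which Wick's theorem applies. For mode $m$, the contractions in Eq. (5) and in the trace without the $v_a$ are, respectively,

$$\frac1{2m\epsilon}\begin{pmatrix}1&1\\1&1\end{pmatrix}\qquad\text{and}\qquad\frac1{\mathrm e^{2m\epsilon}-1}\begin{pmatrix}1&\mathrm e^{m\epsilon}\\\mathrm e^{m\epsilon}&1\end{pmatrix}.$$

Their difference has the eigenvalues

$$\frac1{m\epsilon}-\frac1{\mathrm e^{m\epsilon}-1}\qquad\text{and}\qquad\frac1{\mathrm e^{m\epsilon}+1}.$$

Both are positive. This remains true with a cutoff $\Omega\ge U$, because $y/(\mathrm e^y-1)\le\mathrm e^{-y/2}$. The difference is therefore the covariance of two real Gaussian phases. Taking these as the phases of $v_1$ and $v_2$ establishes Eq. (18).

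For fixed $v_a$, the trace describes free fermions. Up to a positive factor, $\hat X_a^{v_a}$ is the second quantization of a one-body operator with spectrum $\{R_a^{1/2},R_a^{-1/2}\}$. Freeze the modes with $|j|>j_0$ in their vacuum occupations. Since $\mathrm e^{-\epsilon L_0}$ is of trace class, the truncated traces converge as $j_0\to\infty$.

Freezing empty modes compresses the one-body operator, and freezing filled modes takes a Schur complement. Both operations preserve spectral bounds, so we are left with finite matrices $R_a^{1/2}\le M_a\le R_a^{-1/2}$. Up to a phase and a positive factor independent of $\theta$, the trace equals $\prod_j(1+\lambda_j\mathrm e^{-i\theta})$. The $\lambda_j$ are the eigenvalues of the positive matrix

$$M_2^{1/2}\,\mathrm e^{-\epsilon j}M_1\,\mathrm e^{-\epsilon j}\,M_2^{1/2}.$$

By the min-max principle, the ordered eigenvalues satisfy $\rho\le\lambda_j\mathrm e^{2\epsilon j}\le1/\rho$. Hence $|\ln\lambda_j|\le2\epsilon|j|-\ln\rho$. The ratio

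$$\frac{|1+\lambda\mathrm e^{-i\theta}|^2}{(1+\lambda)^2}=1-\frac{\sin^2\pi n_g}{\cosh^2(\frac12\ln\lambda)}$$

increases with $|\ln\lambda|$, so we may replace $\lambda_j$ and $\lambda_{-j}$ by $\rho\,\mathrm e^{-2\epsilon|j|}$. The resulting bound does not depend on the $v_a$. Since each trace is positive at $\theta=0$, the bound survives the average in Eq. (18). This proves Eq. (4a).

In conclusion, the scaling law holds as a lower bound over the entire range from closed to open contacts. For one or two channels at zero temperature it needs no prefactor, and for any number of equal channels a factor 7 suffices. We have not proved a matching upper bound, and the constants in Eqs. (2) and (3) are not optimal. Whether $U^*\ge U\rho$ holds at zero temperature for every $N$ remains open. Equation (4a) contains no adjustable parameter and could be tested by charge sensing on an island with two tunable channels, such as that of Ref. [9].

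---

[1] K. Flensberg, Phys. Rev. B **48**, 11156 (1993); Physica B **203**, 432 (1994).

[2] L. W. Molenkamp, K. Flensberg, and M. Kemerink, Phys. Rev. Lett. **75**, 4282 (1995).

[3] K. A. Matveev, Phys. Rev. B **51**, 1743 (1995).

[4] K. A. Matveev, L. I. Glazman, and H. U. Baranger, Phys. Rev. B **53**, 1034 (1996); J. M. Golden and B. I. Halperin, *ibid.* **53**, 3893 (1996).

[5] Yu. V. Nazarov, Phys. Rev. Lett. **82**, 1245 (1999), cond-mat/9808340.

[6] X. Wang and H. Grabert, Phys. Rev. B **53**, 12621 (1996); I. L. Aleiner, P. W. Brouwer, and L. I. Glazman, Phys. Rep. **358**, 309 (2002).

[7] S. L. Lukyanov, hep-th/0606155.

[8] X. Wang, R. Egger, and H. Grabert, Europhys. Lett. **38**, 545 (1997); E. Lebanon, A. Schiller, and F. B. Anders, Phys. Rev. B **68**, 041311 (2003).

[9] S. Jezouin *et al.*, Nature **536**, 58 (2016).

[10] C. Mora and K. Le Hur, Nature Phys. **6**, 697 (2010).

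[11] S. E. Korshunov, JETP Lett. **45**, 434 (1987). Their action for an arbitrary contact, without background fluctuations, was found in Ref. [5].

[12] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[13] D. G. Chapman and H. Robbins, Ann. Math. Stat. **22**, 581 (1951); J. Ginibre, Phys. Lett. A **24**, 223 (1967).

[14] O. Macchi, Adv. Appl. Probab. **7**, 83 (1975).

[15] F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).
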